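\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Holomorphy conjecture}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\FF}{\mathbb F}
\newcommand{\pp}{\mathfrak p}\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\eu}{eu}\DeclareMathOperator{\Eu}{Eu}

\title[The holomorphy conjecture in arbitrary dimension]{The holomorphy
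conjecture for quasi-ordinary singularities, Thom--Sebastiani sums and
generalized L\^e-Yomdin singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Denef's holomorphy conjecture is proved, for Igusa and topological zeta
functions, for all quasi-ordinary hypersurface singularities and for all
Thom--Sebastiani sums of plane curves and hyperplane arrangements. The number
of variables is arbitrary.

We then study germs $f_d+f_{d+k}+\cdots$ in which $f_d$ is any form, possibly
non-reduced, and $f_{d+k}$ is transversal to its singularities. The holomorphy
conjecture passes from the projectivized tangent cone to the germ, so it holds
for all such surfaces. If $d\ge3$ and $k$ is sufficiently divisible, both the
holomorphy and the monodromy conjecture hold, in every dimension and with no
hypothesis on the tangent cone.
\end{abstract}
\maketitle
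\tableofcontents

\section*{Introduction}

Two conjectures compare the Igusa zeta functions of a polynomial $f$ with the
monodromy of its Milnor fibers. The monodromy conjecture asks that every pole
determine an eigenvalue. The holomorphy conjecture
\cite[Conjecture 4.4.2]{Drep} asks that the zeta function twisted by a
character have no pole unless the order of the character divides the order of
an eigenvalue.

There has been recent progress on the first one in arbitrary dimension
\cite{BSZ,DY,Es}. Less is known about the second. Veys proved it for curves
\cite{V}, and Denef and Veys showed that it passes from $f$ to $f+z^k$ for
$k\ge3$ \cite{DV}. Homogeneous polynomials were studied in \cite{RV} and
nondegenerate surfaces in \cite{CIL}. Artal Bartolo, Gonz\'alez P\'erez,
Gonz\'alez Villa and Le\'on Cardenal \cite{AGGL} proved the topological version
for $f(x,y)+z^2$ and for L\^e-Yomdin surfaces. Their paper is the starting point
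of this one.

The following theorems concern local Igusa zeta functions at almost all primes.
They imply the same statements for topological zeta functions, see
\S\ref{sec:setting}.

\begin{main}\label{A}
The holomorphy conjecture holds for every quasi-ordinary hypersurface
singularity, of any dimension, not necessarily irreducible or reduced.
\end{main}

The monodromy conjecture for this class is the subject of the memoir
\cite{ACLM}.

\begin{main}\label{B}
The holomorphy conjecture holds for $f_1+\dots+f_r$ if the $f_i$ depend on
disjoint sets of variables and each of them is a germ in at most two variables
or a product of linear forms.
\end{main}

Next let $F=f_d+f_{d+k}+\cdots$ be the homogeneous decomposition of a germ in
$n+1$ variables, and let $C\subset\PP^n$ be the divisor of $f_d$. We call $F$ a
\emph{generalized L\^e-Yomdin singularity} if $\{f_{d+k}=0\}$ is transversal to
the singularities of $C$, see Definition~\ref{def:LY}. For every $f_d$ this
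holds when $f_{d+k}$ is general. If $C$ has isolated singularities it is the
usual notion.

\begin{main}\label{C}
Let $F$ be a generalized L\^e-Yomdin singularity.
\begin{enumerate}
\item If the holomorphy conjecture holds at all singular points of $C$, it holds
for $F$. In particular it holds for $F$ if $n=2$, or if $C$ is a hyperplane
arrangement.
\item If $d\ge3$, there is an integer $k_0$, depending only on $f_d$, such that
$F$ satisfies the holomorphy and the monodromy conjecture whenever $k_0\mid k$.
\end{enumerate}
\end{main}

These results fall short of the central problem, the monodromy conjecture for
arbitrary germs. We do not even obtain it for all $k$ in Theorem~\ref{C}; the
obstacle is described in \S\ref{sec:comp}. We also make no claim about the
holomorphy conjecture outside the above classes.

The proofs avoid computing zeta functions. For Theorem~\ref{A} we partition the
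domain of integration according to the nearest roots and let $\FF_q^*$ act on
each piece. A piece that survives produces an eigenvalue on a transversal plane
curve, with one exception that is treated by hand. For Theorem~\ref{B} the
difficulty is that two eigenvalues of even order may lose a factor $2$ when
multiplied. We introduce a stronger form of the conjecture that is preserved by
sums. For Theorem~\ref{C}, the positivity of polar degrees shows that the
eigenvalues coming from the singular locus of $C$ cannot cancel.

Section~\ref{sec:setting} fixes the setting, and \S\ref{sec:curves} studies
orders of eigenvalues of curves. Theorems~\ref{B} and~\ref{A} are proved in
\S\ref{sec:TS} and \S\ref{sec:QO}. Section~\ref{sec:mon} computes the monodromy
of generalized L\^e-Yomdin singularities, and \S\ref{sec:LY} proves
Theorem~\ref{C}. Finally, \S\ref{sec:comp} compares our arguments with earlier
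ones.

\section{Igusa zeta functions and monodromy}\label{sec:setting}

\subsection{The conjectures}
Let $L\subset\CC$ be a finitely generated field. A \emph{germ} is a nonzero
regular function $f$ on a smooth $L$-variety, near an $L$-point where it
vanishes. In \'etale coordinates it is an algebraic power series in
$x_1,\dots,x_n$.

Let $K$ be a finite extension of $\mathbb Q_p$, with valuation ring $O_K$,
maximal ideal $\pp=(\pi)$ and residue field $\FF_q$, and put
$\ac y=y\pi^{-\ord y}$. An assertion holds for \emph{almost all $K$} if there is
a finitely generated ring $A\subset L$ such that it holds for every embedding
$L\to K$ sending $A$ into $O_K$. For a number field this covers all finite
extensions of almost all completions. All $p$-adic assertions below are meant
for almost all $K$. For a character $\chi$ of $O_K^*$ put
\[
Z(f,\chi,s)=\int_{\pp^n}\chi(\ac f)\,|f|^s\,dx=\sum_{m\ge1}c_m(f,\chi)q^{-ms}.
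\]

We write $o(\cdot)$ for the order of a character or of a root of unity, and
$\eu$ for the Euler characteristic. Let $\cE_f$ be the set of monodromy
eigenvalues on the \emph{reduced} cohomology of the Milnor fibers of $f$ at
points of $f^{-1}(0)$ arbitrarily close to the origin. Let $\cD_f$ be the set of
their orders. The monodromy is defined over $\ZZ$, so $\cE_f$ contains every root
of unity whose order is in $\cD_f$. It is nonempty if $f$ is singular \cite{AC}.

\begin{conj}
If $o(\chi)>1$ divides no element of $\cD_f$, then $Z(f,\chi,s)=0$.
\end{conj}

The \emph{monodromy conjecture} says that
$\exp(2\pi i\operatorname{Re}s_0)\in\cE_f\cup\{1\}$ for every pole $s_0$ of every
$Z(f,\chi,s)$.

\subsection{Formulas in terms of embedded resolutions}
Let $h$ be an embedded resolution over $L$, with components $E_i$, numerical
data $(N_i,\nu_i)$ and open strata $E_I^\circ$. Let $m_P(f,\lambda)$ be the
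alternating sum of the multiplicities of $\lambda$ on the cohomology groups of
the Milnor fiber at $P$. By A'Campo \cite{AC},
\begin{equation}\label{eq:AC}
m_P(f,\lambda)=\sum_{\lambda^{N_i}=1}\eu\bigl(E_i^\circ\cap h^{-1}(P)\bigr).
\end{equation}

By Denef \cite{D}, \cite[\S3]{Drep}, $Z(f,\chi,s)=0$ if $\chi$ is nontrivial on
$1+\pp$. Equivalently, the image of the Haar measure of $\pp^n$ under $f$ is
invariant under $1+\pp$. We therefore consider only characters of $\FF_q^*$. If
$o(\chi)=\ell$, Denef's formula reads
\begin{equation}\label{eq:D}
Z(f,\chi,s)=q^{-n}\sum_{I:\ \ell\mid N_i\ (i\in I)}\ \sum_a\Omega_\chi(a)
\prod_{i\in I}\frac{q-1}{q^{N_is+\nu_i}-1}.
\end{equation}
Here $a$ runs over the $\FF_q$-points of $E_I^\circ\cap h^{-1}(0)$, and
$\Omega_\chi$ is the trace function of a rank one sheaf. This sheaf is tamely
ramified along the $E_i$ with $\ell\nmid N_i$, and lisse elsewhere.

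Denef and Loeser \cite[\S2]{DL} deduce from \eqref{eq:D} that every pole of the
topological zeta function $Z^{(\ell)}_{\rm top}(f,s)$ is a pole of some
$Z(f,\chi,s)$ with $o(\chi)=\ell$, over an unramified extension of $K$. Since
$Z^{(\ell)}_{\rm top}$ vanishes at infinity, it is zero if it has no pole. So both
conjectures imply their topological versions.

\section{Orders of the eigenvalues of a plane curve}\label{sec:curves}

Let $f$ be a germ in two variables, possibly non-reduced. Call an embedded
resolution \emph{economical} if it is a nonempty sequence of blow-ups of points
lying on the strict transform of $\{f=0\}$. Fix one, and let $\Gamma$ be its dual
tree, with an arrow for each branch. Arrows count in the valence of a vertex. A
vertex of valence at least $3$ has $N_v\ge3$.

\begin{lemma}\label{lem:comp}
Let $\ell>1$, $\ell\notin\cD_f$. Then $\ell$ divides the multiplicity of no
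branch. If $\cC$ is a connected component of the subgraph $\{v:\ell\mid N_v\}$,
exactly two edges or arrows leave $\cC$, and both start at the same vertex
$v(\cC)$.
\end{lemma}

\begin{proof}
A branch of multiplicity $a$ gives all nontrivial $a$-th roots of unity as
eigenvalues. This proves the first claim. The sum of the multiplicities adjacent
to $v$ is a multiple of $N_v$. Hence no vertex of $\cC$ has exactly one outgoing
edge or arrow, and their total number $b(\cC)$ is at least $2$. For $\lambda$ of
order $\ell$, \eqref{eq:AC} gives $0=m_0(f,\lambda)=\sum_\cC(2-b(\cC))$.
\end{proof}

\begin{lemma}\label{lem:rupture}
Let $v$ have valence at least $3$.
\begin{enumerate}
\item $N_v\in\cD_f$.
\item If $N_v$ is even and $N_v/2\notin\cD_f$, then $v$ has valence $3$ and is
adjacent to a vertex $w$ of valence $1$ with $N_w=N_v/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that $N_w<N_u$ whenever $w$ lies in a component of
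$\Gamma\setminus\{u\}$ without arrows. Indeed, let $E_w$ be created by blowing up
$P$. The divisors over $P$ form a connected subgraph that contains $w$ and
carries an arrow, so it contains $u$. Thus $E_u$ lies over a point where $E_w$
meets the strict transform, and the inequality follows.

Let $\ell=N_v$ or $N_v/2$, suppose $\ell\notin\cD_f$, and let $\cC\ni v$ be as in
Lemma~\ref{lem:comp}. All directions at $v$ except at most two lead to subtrees
of $\cC$ without arrows. Their vertices satisfy $\ell\mid N_w<N_v$. For
$\ell=N_v$ this is impossible.

For $\ell=N_v/2$, all these vertices have $N_w=N_v/2$. By the first paragraph
each subtree is then a single vertex $w$, and $E_w^2=-2$. If there were two of
them, $E_w+E_{w'}$ would have even intersection with every exceptional curve.
This contradicts the unimodularity of the intersection form.
\end{proof}

\section{The holomorphy conjecture for Thom--Sebastiani sums}\label{sec:TS}

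\subsection{Stable germs}
Let $\psi$ be an additive character of $K$ that is trivial on $\pp$ but not on
$O_K$. For $m\ge1$ and $u\in O_K^*$, invariance under $1+\pp$ gives
\[
\int_{\pp^n}\psi(u\pi^{-m}f)\,dx=\operatorname{vol}\{\ord f>m\}
+\int_{\ord f=m}\psi(u\ac f)\,dx=:\sum_\chi e_m(f,\chi)\chi(u).
\]
For $\chi\ne1$, the coefficient $e_m(f,\chi)$ is $c_m(f,\chi)/(q-1)$ times a Gauss
sum, which is nonzero. If $f$ is smooth, all $e_m(f,\chi)$ vanish. For a sum
$f\oplus g$ in disjoint variables the integrals multiply, so
\begin{equation}\label{eq:conv}
e_m(f\oplus g,\chi)=\sum_{\chi_1\chi_2=\chi}e_m(f,\chi_1)\,e_m(g,\chi_2).
\end{equation}
Moreover $\cE_f\cE_g\subset\cE_{f\oplus g}$ by the Thom--Sebastiani theorem
\cite{Sa}. We identify the character group of $\FF_q^*$ with
$\mu_{q-1}\subset\CC^*$ by any isomorphism.

\begin{defn}
A germ $f$ is \emph{stable} if every pair $(m,\chi)$ with $e_m(f,\chi)\ne0$
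satisfies:
\begin{equation}\label{eq:st}
\text{for each root of unity $\eta$ there is $\zeta\in\cE_f$ with }
\gcd\bigl(m,o(\chi\eta)\bigr)\mid o(\zeta\eta).
\end{equation}
\end{defn}

\begin{prop}\label{prop:stable}
Stable germs satisfy the holomorphy conjecture. If $f$ and $g$ are stable, so is
$f\oplus g$.
\end{prop}

\begin{proof}
If $\chi\neq1$ and $c_m(f,\chi)\ne0$, then $o(\chi)\mid m$ by \eqref{eq:D}. Taking
$\eta=1$ proves the first claim. For the second, take a nonzero term of
\eqref{eq:conv}. Apply \eqref{eq:st} to $f$ and $\chi_2\eta$ to get $\zeta_1$, and
then to $g$ and $\zeta_1\eta$ to get $\zeta_2$. Then
\[
\gcd\bigl(m,o(\chi_1\chi_2\eta)\bigr)\ \big|\
\gcd\bigl(m,o(\zeta_1\chi_2\eta)\bigr)\ \big|\ o(\zeta_1\zeta_2\eta).\qedhere
\]
\end{proof}

We write $v_2$ for the $2$-adic valuation. The following arithmetic lemma is
proved at the end of the section.

\begin{lemma}\label{lem:arith}
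Let $\cD$ be the set of elements of $\cD_f$ divisible by $o(\chi)$. Then
\eqref{eq:st} holds in each of these cases:
\begin{itemize}
\item[(i)] some $N\in\cD$ has $v_2(N)=v_2(o(\chi))$;
\item[(ii)] $v_2$ takes two different values on $\cD$;
\item[(iii)] some $N\in\cD$ has $v_2(N)>v_2(m)$.
\end{itemize}
\end{lemma}

\subsection{Curves and arrangements}
A germ in one variable may be regarded as a germ in two. So Theorem~\ref{B}
follows from Proposition~\ref{prop:stable} and the next result.

\begin{prop}\label{prop:curves}
Germs in two variables and products of linear forms are stable.
\end{prop}

\begin{proof}
Let $f$ be a germ in two variables. We use its shortest economical resolution,
which is defined over $L$. Let $e_m(f,\chi)\ne0$ and $\ell=o(\chi)$.

\emph{Case $\ell>1$.} If $\ell\in\cD_f$, then (i) holds. Otherwise \eqref{eq:D} is
a sum over the components $\cC$ of Lemma~\ref{lem:comp}. Choose one that
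contributes to $c_m(f,\chi)$. It is stable under Frobenius. Put $v=v(\cC)$. On
$E_v$ the sheaf of \eqref{eq:D} is ramified at exactly two points. It has no
cohomology on their complement, so the sum of $\Omega_\chi$ over that complement
is zero. In particular $v$ has valence at least $3$, and $N_v\in\cD_f$.

If $N_v/\ell$ is odd, (i) holds. If $N_v/\ell$ is even and $N_v/2\in\cD_f$, (ii)
holds. In the remaining case $\cC=\{v,w\}$, with $w$ as in
Lemma~\ref{lem:rupture}. Then $E_w^2=-2$, and adjunction gives
$\nu_v=2\nu_w-1$. The sheaf is lisse on $E_w\cong\PP^1$, so $\Omega_\chi$ is a
constant $\epsilon$ there. Its sums over $E_v^\circ$, $E_w^\circ$ and $E_v\cap E_w$
are therefore $-\epsilon$, $q\epsilon$ and $\epsilon$. With $X=q^{-\nu_w-N_ws}$,
the contribution of $\cC$ is a constant times
\[
-\frac{qX^2}{1-qX^2}+\frac{qX}{1-X}+\frac{(q-1)qX^3}{(1-X)(1-qX^2)}
=\frac{qX}{1-qX^2}.
\]
So $m$ is an odd multiple of $N_v/2$, and (iii) holds.

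\emph{Case $\ell=1$.} Here $f$ is singular. Suppose (i) and (ii) fail, so that
$v_2$ has a constant positive value on $\cD_f$. Then $1\notin\cE_f$, so $f$ has
one branch, say of multiplicity $a$. The nontrivial $a$-th roots of unity are
eigenvalues, so $a\le2$.

Suppose the branch is singular. Let $\bar\beta_0<\dots<\bar\beta_g$ generate its
semigroup, and put
$n_j=\gcd(\bar\beta_0,\dots,\bar\beta_{j-1})/\gcd(\bar\beta_0,\dots,\bar\beta_j)$.
The $j$-th vertex of valence $3$ has multiplicity $N_j=an_j\bar\beta_j$. The ends
attached to it have multiplicity $a\bar\beta_j$, and also $a\bar\beta_0$ if $j=1$
\cite{Wall}. Lemma~\ref{lem:rupture} forces $n_j=2$ for all $j$. Hence
$v_2(N_j)=v_2(a)+1+g-j$, and so $g=1$. Also $a=1$, since otherwise $2\in\cD_f$
and $4\mid N_1$.

In every case, therefore, $f=cy^2+r(x)$ in suitable coordinates, where $r$ is zero
or has odd order. For even $m$, the exponential integral of $cy^2$ is a multiple
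of the quadratic character. That of $r$ involves only characters of odd order.
Then $e_m(f,1)=0$ by \eqref{eq:conv}. So $m$ is odd, and (iii) holds.

\emph{Arrangements.} We may assume there are at least two hyperplanes. Then
$1\in\cE_f$, so (i) holds for $\ell=1$. Blowing up the dense edges gives a
resolution \cite{STV}. If $\ell>1$, then by \eqref{eq:D} it divides the
multiplicity $N_W$ of a dense edge $W$. At a general point $P\in W$, and for
$\lambda^{N_W}=1$, the number $m_P(f,\lambda)$ is the Euler characteristic of the
projective complement of the transversal arrangement. It is nonzero because $W$
is dense \cite{STV}. So $\ell\in\cD_f$ and (i) holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:arith}]
We construct $\zeta$ of order $N\in\cD$ one prime $r$ at a time. If the $r$-part
$\eta_r$ has order $r^{v_r(N)}$, take $\zeta_r=\eta_r$. Otherwise take any
$\zeta_r$ of that order. Then
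\[
v_r(o(\zeta\eta))=\max\bigl(v_r(N),v_r(o(\eta))\bigr)\ge v_r(o(\chi\eta)),
\]
unless $r=2$ and $v_2(N)=v_2(o(\eta))>0$. In that case
$v_2(o(\zeta\eta))=v_2(N)-1$, which suffices in (iii). In (ii) we avoid this case
by the choice of $N$. In (i) we take $\zeta_2$ to be the $2$-part of $\chi$
instead.
\end{proof}

\section{The holomorphy conjecture for quasi-ordinary singularities}
\label{sec:QO}

\subsection{Clusters of roots}
Let $x=(x_1,\dots,x_n)$. A germ over $L$ is \emph{quasi-ordinary} if, up to a
unit and in suitable coordinates over $L$,
\[
f=x^c\prod_{\xi\in\cR}(z-\xi)^{m_\xi},\qquad
\xi-\xi'=x^{\rho(\xi,\xi')}\cdot(\text{unit})\quad(\xi\ne\xi'),
\]
where the roots $\xi\in\overline L[[x^{1/M}]]$ vanish at the origin. By the
Jung--Abhyankar theorem this covers every Weierstrass polynomial whose reduced
part has discriminant a monomial times a unit.

Put $\rho(\xi,\xi)=\infty$. For fixed $\xi$ the vectors $\rho(\xi,\xi')$ are
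totally ordered coordinatewise. A \emph{cluster} is a set
$S=\{\xi':\rho(\xi,\xi')\ge\rho(\xi,\xi'')\}$. Its \emph{children} are its maximal
proper subclusters. Let $b_S$ be the arithmetic mean of the elements of $S$, and
$m_S=\sum_{\xi\in S}m_\xi$. If $|S|\ge2$, choose $\xi\in S$ and put
\[
\rho_S=\min_{\xi'\in S}\rho(\xi,\xi'),\qquad
\mu_S=c+\sum_{\xi'\in\cR}m_{\xi'}\min\bigl(\rho_S,\rho(\xi,\xi')\bigr).
\]
We have $\xi-b_S=x^{\rho_S}(\alpha_\xi+\cdots)$ for $\xi\in S$, and the children
correspond to the distinct constants $\alpha_\xi$.

Let $\gamma_i$ multiply $x_i^{1/M}$ by a primitive $M$-th root of unity. It
permutes $\cR$. Suppose $\rho_{S,i}>0$, and consider the cluster
\[
S^{(i)}=\{\xi':\rho(\xi,\xi')_i\ge\rho_{S,i}\}\supset S.
\]
The relation $\rho(\xi',\xi'')_i>\rho_{S,i}$ divides it into \emph{$i$-classes},
and $S$ is a union of at least two of them. Let $k$ be the least positive integer
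with $\gamma_i^kS^{(i)}=S^{(i)}$ and $k\rho_{S,i}\in\ZZ$, and put
\[
N_{S,i}=k\,\mu_{S,i}.
\]
The substitution $\gamma_i^k$ fixes $b_{S^{(i)}}$ and $x_i^{\rho_{S,i}}$. So it
preserves each $i$-class, and $\gamma_i^kS=S$.

\begin{lemma}\label{lem:slice}
Let $|S|\ge2$ and $\rho_{S,i}>0$. If $N_{S,i}\notin\cD_f$, then:
\begin{enumerate}
\item $S=\{\xi':\rho(\xi,\xi')_i>0\}$, $c_i=0$, $N_{S,i}=m_S$, and
$\rho_{S,i}=1/r$ for an integer $r$;
\item the children of $S$ are its $i$-classes. If $r=1$ there are two. If $r>1$
they form one $\gamma_i$-orbit of length $r$, together with at most one child
having $\alpha_\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give small general values to the $x_j$ with $j\ne i$. Let $g(x_i,z)$ be the
resulting curve germ at the point $x_i=0$, $z=\xi|_{x_i=0}$. This plane is
transversal to a Whitney stratification, so $\cD_g\subset\cD_f$. The roots of $g$
are the $\xi'$ with $\rho(\xi,\xi')_i>0$.

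We use the description of the minimal embedded resolution of $x_ig$ by Puiseux
series \cite[Chapters 4 and 9]{Wall}. The cluster $S^{(i)}$ corresponds to a
divisor $E$ of valence at least $3$, with $\ord_Ex_i=k$ and $\ord_Eg=N_{S,i}$.
Every center of this resolution lies on the strict transform of $g$, so it is
economical for $g$. By Lemma~\ref{lem:rupture}(1), $E$ has valence at most $2$ for
$g$. Therefore $c_i=0$, the strict transform of $\{x_i=0\}$ meets $E$, and $E$ has
valence exactly $3$ for $x_ig$.

It follows that $S^{(i)}$ contains all roots of $g$. So $k$ is the denominator
$r$ of $\rho_{S,i}$, and $N_{S,i}=r\rho_{S,i}m_{S^{(i)}}$. On the other hand,
$N_{S,i}$ is the intersection number $m_{S^{(i)}}$ of $g$ with $\{x_i=0\}$. Hence
$\rho_{S,i}=1/r$.

The other two special points of $E$ correspond to the $\gamma_i$-orbits of
$i$-classes, where for $r>1$ the fixed point of the rotation is always special.
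So there are two $i$-classes if $r=1$. If $r>1$ there is one orbit of length $r$,
and at most one fixed class.

Each child of $S^{(i)}$ is a union of $i$-classes, and there are at least two
children. If $r>1$, then $\gamma_i$ multiplies the constants labelling the
children by a primitive $r$-th root of unity, so there is an orbit of $r$
children. In both cases every child is a single $i$-class. As $S$ contains two
$i$-classes, $S=S^{(i)}$.
\end{proof}

The next lemma is proved at the end of the section.

\begin{lemma}\label{lem:two}
Let $|\cR|\geq 2$. Suppose $\rho_{\cR,i},\rho_{\cR,j}>0$ and $c_i=c_j=0$ for some
$i\ne j$. Then $m_\cR\in\cD_f$.
\end{lemma}

\subsection{A partition of the domain of integration}
Extend $L\to K$ to algebraic closures. For almost all $K$ the roots and their
means have integral coefficients, and the units above take unit values. Let
$(x,z)\in\pp^{n+1}$ with $x_1\cdots x_nf\ne0$, and choose $y=x^{1/M}$ in
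$\overline K^n$. The roots $\xi$ for which $|z-\xi(y)|$ is minimal form a cluster.
Let $D_S$ be the set of points at which this cluster is $S$ for some choice of
$y$. As $S$ runs over the clusters modulo the $\gamma_i$, the $D_S$ partition
$\pp^{n+1}$ up to measure zero. Put
\[
I_S=\int_{D_S}\chi(\ac f)|f|^s\,dx\,dz,\qquad \ell=o(\chi).
\]

\begin{lemma}\label{lem:action}
Suppose $I_S\ne0$. If $S=\{\xi\}$, then $\ell\mid m_\xi$. If $|S|\ge2$, then
$\ell\mid N_{S,i}$ for all $i$ with $\rho_{S,i}>0$.
\end{lemma}

\begin{proof}
The roots of $f(x,\cdot)$ nearest to $z\in K$ are permuted by
$\operatorname{Gal}(\overline K/K)$. So $b_S(y)\in K$. Put $w=z-b_S(y)$, and let
$t\in\mu_{q-1}(K)$. If $S=\{\xi\}$, the map $w\mapsto tw$ preserves $D_S$ and its
measure, and multiplies $f$ by $t^{m_\xi}$ modulo $1+\pp$. The first claim
follows.

If $|S|\ge2$, the set $D_S$ is defined by
\begin{equation}\label{eq:DS}
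|w-\alpha_\xi x^{\rho_S}|\ge|x^{\rho_S}|,\qquad |w|<|x^{\rho(\xi,\xi')}|
\qquad(\xi\in S,\ \xi'\notin S).
\end{equation}
Let $y'$ be obtained from $y$ by multiplying $y_i$ by $t^{k/M}$, and set
\[
x'=(y')^M,\qquad z'=b_S(y')+t^{k\rho_{S,i}}w.
\]
A Galois automorphism permutes the values $\xi(y)$, and it permutes the values
$\xi(y')$. The two permutations of $\cR$ differ by a power of $\gamma_i^k$. The
first preserves $S$, hence so does the second. Thus $b_S(y')\in K$ and
$z'\in\pp$.

Since $\gamma_i^kS=S$, the point $(x',z')$ does not depend on the choices. The
conditions \eqref{eq:DS} are preserved, and the Jacobian is a power of $t$. So we
have a measure preserving action of $\mu_{q-1}(K)$ on $D_S$.

Up to units congruent to $1$, the factor $z-\xi$ of $f$ is
$w-\alpha_\xi x^{\rho_S}$ for $\xi\in S$. For $\xi'\notin S$, the factor $z-\xi'$
is a constant times $x^{\rho(\xi,\xi')}$. So $f$ is multiplied by $t^{N_{S,i}}$
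modulo $1+\pp$, and $I_S=\chi(t)^{N_{S,i}}I_S$.
\end{proof}

\subsection{Proofs of Theorem~\ref{A} and Lemma~\ref{lem:two}}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $\ell>1$ divides no element of $\cD_f$ and that $I_S\ne0$. If
$m_\xi>1$ then $m_\xi\in\cD_f$, so $|S|\ge2$. By Lemma~\ref{lem:action}, the
conclusions of Lemma~\ref{lem:slice} hold for every $i$ with $\rho_{S,i}>0$.

If $S$ were a child of $S'$, we could choose $i$ with $\rho_{S',i}>0$, and
Lemma~\ref{lem:slice}(1) would give $S'\subset S$. So $S=\cR$, and
$\ell\mid m_\cR$. By Lemma~\ref{lem:two} we may assume
$\rho_\cR=(1/r,0,\dots,0)$ and $c_1=0$.

Let $T$ be a child of $\cR$, in the orbit of length $r$ if $r>1$, and put
$b=m_T$. We claim that $\ell\nmid b$. This is clear if $|T|=1$. Otherwise
$\rho_{T,1}>1/r$, the integer $k$ attached to $(T,1)$ is a multiple of $r$, and
\[
N_{T,1}=\frac kr(m_\cR-b)+b\,k\rho_{T,1}.
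\]
This lies in $\cD_f$, since Lemma~\ref{lem:slice}(1) fails for $T$. It would be
divisible by $\ell$ if $b$ were. The claim follows.

Put $w=z-b_\cR(x)$. Suppose first that $r>1$. On $D_\cR$ we have
\[
f\equiv x^cw^aw'^{\,b}\pmod{1+\pp},\qquad w'=w^r-\beta x_1,
\]
with $\beta\in O_K^*$ and $a\ge0$. Use $(w,w',x_2,\dots,x_n)$ as coordinates. By
\eqref{eq:DS}, $D_\cR$ is given by $|w'|\ge|w|^r$ if $a=0$, and by $|w'|=|w|^r$
if $a>0$. It is invariant under multiplication of $w'$ by units. As
$\chi^b\ne1$, we get $I_\cR=0$.

If $r=1$, then $f\equiv x^cw_1^aw_2^b$ on $D_\cR=\{|w_1|=|w_2|\}$, where $w_1,w_2$
are independent linear forms in $(w,x_1)$. If they are defined over $K$, multiply
$w_2$ by units as before. Otherwise they are conjugate over the unramified
quadratic extension, and $a=b$. Multiply them by conjugate units of that
extension. The norm is surjective on units, so again $I_\cR=0$.

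This contradiction shows that all $I_S$ vanish.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Giving general values to the other variables, we may assume $n=2$ and $c=0$. The
numbers $m_0(f,\lambda)$ are additive for the decomposition of $\CC^3$ into
$\{x_1x_2=0\}$ and its complement. On the first set $f=(z-b_\cR)^{m_\cR}$, which
contributes $1$ for each $m_\cR$-th root of unity. It suffices to show that the
complement contributes $0$.

The Milnor fiber with $\{x_1x_2=0\}$ removed is homotopy equivalent to the
infinite cyclic cover, defined by $f$, of the local complement $B$ of
$\{x_1x_2f=0\}$. Its homology is thus $H_*(B;\CC[t^{\pm1}])$, with $t$ acting as
the monodromy. Now $B$ is, up to homotopy, a bundle of punctured discs over a
real $2$-torus. So there is a spectral sequence with terms $H_a(\ZZ^2,V_b)$,
$b=0,1$, where the $V_b$ are finitely generated $\CC[t^{\pm1}]$-modules.

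Since $V_0$ and the abutment are finite dimensional, all terms are finite
dimensional. The groups $H_*(\ZZ^2,V_b)$ are the Koszul homology of two elements
acting on a module of Krull dimension at most one. After localizing at
$t=\lambda$, their Euler characteristic is zero by Serre's theorem on
multiplicities \cite[IV.A, Theorem 1]{Se}.
\end{proof}

\section{The monodromy of generalized L\^e-Yomdin singularities}\label{sec:mon}

Let $F=f_d+f_{d+k}+\cdots$ be a germ in $n+1$ variables, with $d\ge2$ and
$k\ge1$. Put $e=d+k$. Let $C,H\subset\PP^n$ be the divisors of $f_d$ and $f_e$, and
let $U=\PP^n\setminus C$. We write $g$ for a local equation of $C$, and
$\Sigma\subset C$ for the set of points where $g$ is singular. Let $\cE_C$ be the
union of the sets $\cE_g$ over $\Sigma$.

Fix an embedded resolution $\sigma\colon Y\to\PP^n$ of $C$ over $L$ that is an
isomorphism outside $\Sigma$. Fix also a Whitney stratification of $C$ for which
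the vanishing cycles of $g$ are constructible.

\begin{defn}\label{def:LY}
$F$ is a \emph{generalized L\^e-Yomdin singularity} if, over a neighborhood of
$\Sigma$, the divisor $H$ is smooth and transversal to the strata, and
$\sigma^*H+(\sigma^*C)_{\rm red}$ is a reduced divisor with normal crossings in
which $\sigma^*H$ is smooth.
\end{defn}

This holds for general $f_e$ by Bertini's theorem. If $\Sigma$ is finite it
means that $\Sigma\cap H=\emptyset$. In a chart $x=z(1,u)$ of the blow-up of the
origin, $F$ becomes
\begin{equation}\label{eq:G}
G=z^d\bigl(g(u)+z^kv\bigr),\qquad v=f_e(1,u)+z(\cdots).
\end{equation}
Near a point of $Y\times\{0\}$ over $\Sigma$ there are coordinates in which $g$ is
a monomial $\prod_{i\in I}u_i^{N_i}$, and $v$ is a unit or one more coordinate.

\subsection{The multiplicities of the eigenvalues}
Let $\tilde m_P(g,\zeta)$ be defined as $m_P(g,\zeta)$, but with reduced
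cohomology. Let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed condition
holds or not.

\begin{prop}\label{prop:mult}
For every root of unity $\lambda$,
\[
m_0(F,\lambda)=[\lambda^d=1]\eu(U)
-\int_{\Sigma\setminus H}\ \sum_{\zeta^k=\lambda^e}\tilde m_P(g,\zeta)\ d\eu.
\]
\end{prop}

\begin{proof}
Nearby cycles commute with proper direct images. So $m_0(F,\lambda)$ is the Euler
integral of $m_P(G,\lambda)$ over $\PP^n$. The points of $U$ give the first term.
At points of $C\setminus\Sigma$, the function $G$ is a monomial in two
coordinates and contributes $0$. For $P\in\Sigma$ we treat $\{g=0\}$ and
$\{g\ne0\}$ separately.

On $\{g=0\}$ we have $G=z^ev$. This contributes $[\lambda^e=1]$ if $P\notin H$. If
$P\in H$, then $(z,v)$ is a stratified submersion. The Milnor fiber is then
homotopy equivalent to that of the monomial $z^ev$, and contributes $0$.

On $\{g\ne0\}$ we integrate over $\sigma^{-1}(P)$. If $|I|\ge2$, or if $v$ is a
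coordinate, a circle acts diagonally, preserves $G$, and has no fixed point where
$zg\ne0$. Such points contribute $0$. At the remaining points $G$ is
$z^d(u_i^{N_i}+z^k)$ in suitable coordinates. Put $\delta=\gcd(N_i,k)$. This
function is weighted homogeneous of degree $eN_i/\delta$ for coprime weights, and
has $\delta$ orbits of zeros in $(\CC^*)^2$. It contributes
\[
-\delta\,[\lambda^{eN_i/\delta}=1]=-\#\{\zeta:\zeta^{N_i}=1,\ \zeta^k=\lambda^e\}.
\]
By \eqref{eq:AC}, the total for $P\notin H$ is
$[\lambda^e=1]-\sum_{\zeta^k=\lambda^e}m_P(g,\zeta)$, as claimed.
\end{proof}

\begin{example}
Let $F=x_0^2x_1+f_4$ in three variables, with $f_4$ general. Here $\eu(U)=0$ and
$\Sigma$ is a line. At the crossing point $\tilde m_P(g,1)=-1$. On the rest of
$\Sigma\setminus H$, which has Euler characteristic $-3$, we have
$\tilde m_P(g,-1)=1$. So $m_0(F,\lambda)$ is $1$ if $\lambda^4=1$ and $3$ if
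$\lambda^4=-1$. The sum is $16$, in agreement with the Milnor number $15$ of this
singularity.
\end{example}

\subsection{Positivity}
For a smooth hypersurface of degree $a$ in $\PP^i$, the Euler characteristic of
the complement is $(-1)^i\beta_i(a)$, where
\[
\beta_0=1,\qquad\beta_1=a-2,\qquad\beta_i=\beta_{i-2}+(a-2)(a-1)^{i-1}.
\]
So $\beta_i(a)$ is nondecreasing for $a\ge2$, and positive for $a\ge3$.

\begin{lemma}\label{lem:pos}
Let $\Theta$ be a finite set of roots of unity that meets $\cE_C$, and put
$\varphi(P)=(-1)^{n-1}\sum_{\zeta\in\Theta}\tilde m_P(g,\zeta)$ on $\Sigma$. There
are integers $\delta_i\ge0$, not all zero, such that
\[
\int_{\Sigma\setminus H'}\varphi\,d\eu=\sum_i\delta_i\beta_i(a)
\]
for every hypersurface $H'$ of degree $a$ that is smooth along $\Sigma$ and
transversal to its strata.
\end{lemma}

\begin{proof}
Locally, $\varphi$ is the stalkwise Euler characteristic of a perverse sheaf,
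namely the $\Theta$-part of the vanishing cycles of $g$. Characteristic cycles of
nonzero perverse sheaves are nonzero and effective \cite{Di}. So $\varphi$ is a
nonempty sum of functions $(-1)^r\Eu_S$, where $S$ is the closure of a stratum,
$r=\dim S$, and $\Eu$ is the local Euler obstruction.

Let $h$ be the hyperplane class, and let $p_0=\deg S$ and $p_1,\dots,p_r\ge0$ be
the degrees of the polar varieties of $S$. Piene's formula \cite{Pi} for the
Chern--Mather class, pushed forward to $\PP^n$, is
\[
c_*(\Eu_S)=\sum_j(-1)^jp_j(1+h)^{r-j+1}h^{n-r+j}
=\sum_j(-1)^jp_j\,c_*(\mathbf 1_{\PP^{r-j}}).
\]
By transversality, the Euler integral of $\Eu_S$ over the complement of $H'$ is
the degree of $c_*(\Eu_S)/(1+ah)$, see \cite{PP}. Hence the integral of
$(-1)^r\Eu_S$ is $\sum_jp_j\beta_{r-j}(a)$.
\end{proof}

\begin{cor}\label{cor:eig}
\begin{enumerate}
\item If $\zeta\in\cE_C$, then $e\cdot o(\zeta^k)\in\cD_F$.
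\item Suppose $d\ge3$, $d\mid k$, $\Sigma\ne\emptyset$, and $\zeta^k=1$ for all
$\zeta\in\cE_C$. Then every $e$-th root of unity lies in $\cE_F\cup\{1\}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $\lambda$ have order $e\cdot o(\zeta^k)$. Then $\lambda^d\ne1$, and
$\lambda^e$ is the $k$-th power of a conjugate of $\zeta$. Since $e\ge3$,
Proposition~\ref{prop:mult} and Lemma~\ref{lem:pos} give $m_0(F,\lambda)\ne0$.

(2) Let $\lambda^e=1$, and apply Lemma~\ref{lem:pos} with $\Theta=\cE_C$. If
$\lambda^d\ne1$ we conclude as before. If $\lambda^d=1$, then
\[
(-1)^nm_0(F,\lambda)=(-1)^n\eu(U)+\sum\delta_i\beta_i(e)
\ge(-1)^n\eu(U)+\sum\delta_i\beta_i(d).
\]
Smooth $C$ in a pencil with a general $H'$ of degree $d$. The Euler
characteristic changes by $(-1)^{n-1}\int_{\Sigma\setminus H'}\varphi\,d\eu$, see
\cite{PP}. So the right-hand side equals $\beta_n(d)$, which is positive.
\end{proof}

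\section{The two conjectures for generalized L\^e-Yomdin singularities}
\label{sec:LY}

Blowing up the origin gives $Z(F,\chi,s)=\sum_{a\in\PP^n(\FF_q)}Z_a$, with
\[
Z_a=\int_{u\equiv a,\ z\in\pp}\chi(\ac G)\,|G|^s|z|^n\,du\,dz
\]
and $G$ as in \eqref{eq:G}. Let $Z_a(g,\theta,s)$ denote the zeta function of $g$
on the residue class $a$.

\begin{lemma}\label{lem:theta}
If $a\in\Sigma(\FF_q)$ and $Z_a\ne0$, then $\chi^e=\theta^k$ for some $\theta$ with
$Z_a(g,\theta,s)\ne0$.
\end{lemma}

\begin{proof}
Let $\tau$ be the image under $g$ of the Haar measure on the class $a$. If
$a\notin H$, multiplying $z$ by a function with values in $1+\pp$ makes $v$
constant. If $a\in H$, use the coordinates described after \eqref{eq:G} on each
residue class of $Y$ over $a$. They show that, for fixed $z$, the function $v$ is
uniformly distributed on $\pp$ and independent of $g$. In both cases $Z_a$ is an
average over $v$ of the integrals
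\[
\int\chi\bigl(\ac(z^d(y+z^kv))\bigr)\,|z^d(y+z^kv)|^s|z|^n\,d\tau(y)\,dz.
\]
Write $\tau=\sum_\theta\tau_\theta$, where
$d\tau_\theta(ty)=\theta(t)^{-1}d\tau_\theta(y)$ for $t\in O_K^*$. Then
$\tau_\theta\ne0$ exactly when $Z_a(g,\theta,s)\ne0$. The substitution
$(y,z)\mapsto(t^ky,tz)$ multiplies the term with $\tau_\theta$ by
$\chi(t)^e\theta(t)^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(1) The hypothesis is that the conjecture holds for $g$ at each
$P\in\Sigma(\CC)$, over the field $L(P)$. We first make it uniform. Apply it at
the generic point of a closed irreducible $L$-subvariety of $\Sigma$. Every
$\FF_q$-point of a suitable dense open subset of an integral model lifts to an
$O_K$-point that is generic over $L$. By Noetherian induction we get, for almost
all $K$ and all $a\in\Sigma(\FF_q)$,
\begin{equation}\label{eq:unif}
Z_a(g,\theta,s)\ne0\ \Longrightarrow\
o(\theta^k)\mid o(\zeta^k)\text{ for some }\zeta\in\cE_C.
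\end{equation}
For $\theta=1$ this only uses that $\cE_C\ne\emptyset$ when $\Sigma\ne\emptyset$.

Let $\ell=o(\chi)>1$ divide no element of $\cD_F$. If $a\in\Sigma$ and $Z_a\ne0$,
then $\ell\mid e\cdot o(\zeta^k)$ by Lemma~\ref{lem:theta} and \eqref{eq:unif}.
This contradicts Corollary~\ref{cor:eig}(1). If $a\in C\setminus\Sigma$, then
$g+z^kv$ is a coordinate, so $Z_a=0$.

The points of $U$ contribute zero unless $\ell\mid d$. In that case they
contribute a multiple of
\begin{equation}\label{eq:sum}
\sum_{a\in U(\FF_q)}\chi(f_d(a)).
\end{equation}
So let $\ell\mid d$, and let $\lambda$ have order $\ell$. No $\zeta\in\cE_C$
satisfies $\zeta^k=\lambda^e$, again by Corollary~\ref{cor:eig}(1). This has two
consequences. First, Proposition~\ref{prop:mult} gives
$\eu(U)=m_0(F,\lambda)=0$. Second, $\lambda\notin\cE_C$, because
$\lambda^k=\lambda^e$.

Let $\mathcal L$ be the Kummer local system on $U$ defined by $f_d$ and
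$\lambda$, and let $j\colon U\to\PP^n$ be the inclusion. Since
$\lambda^{\pm1}\notin\cE_C\cup\{1\}$, the Wang sequences of the local Milnor
fibrations give $j_!\mathcal L=Rj_*\mathcal L$. As $U$ is smooth and affine,
$H^i_c(U,\mathcal L)=0$ for $i\ne n$. The group for $i=n$ vanishes too, since
$\eu(U)=0$. There are finitely many such $\mathcal L$. By generic base change and
the trace formula, \eqref{eq:sum} vanishes for almost all $K$. The last assertion
of (1) follows from Proposition~\ref{prop:curves}.

(2) Let $(N_i,\nu_i)$ be the numerical data of $\sigma$, and let $k_0$ be the
least common multiple of $d$ and the $N_i$. Suppose $k_0\mid k$. By \eqref{eq:D},
$Z_a(g,\theta,s)\ne0$ implies $\theta^k=1$. So \eqref{eq:unif} holds with no
hypothesis on $C$, and the argument above proves the holomorphy conjecture.

It remains to locate the poles. For $a\notin\Sigma$ their real parts are $-1$ or
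$-(n+1)/d$. Over $\Sigma$ we integrate $z^d(\prod u_i^{N_i}+z^kv)$ against
$|z|^n\prod|u_i|^{\nu_i-1}$ on residue classes of $Y$. Divide the orthant of
valuations $(\ord u_i,\ord z)$ by the hyperplane $\sum N_i\ord u_i=k\ord z$, and
sum the geometric series on each cone. Four kinds of denominators occur.
\begin{itemize}
\item The $\ord u_i$-axes give denominators independent of $s$.
\item The $\ord z$-axis gives the real part $-(n+1)/d$.
\item The rays $(\ord u_i,\ord z)=(k,N_i)$ give $-(n+1+k\nu_i/N_i)/e$.
\item The zeros of $\prod u_i^{N_i}+z^kv$ give $-1$.
\end{itemize}
Since $d\mid e$ and $N_i\mid k$, all these real parts lie in $\frac1e\ZZ$. By
\eqref{eq:AC} and the same perversity argument as in Lemma~\ref{lem:pos}, every
$\zeta\in\cE_C$ satisfies $\zeta^{N_i}=1$ for some $i$, hence $\zeta^k=1$. If
$\Sigma\ne\emptyset$ we conclude by Corollary~\ref{cor:eig}(2). If
$\Sigma=\emptyset$, only $-1$ and $-(n+1)/d$ occur, and
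$m_0(F,\lambda)=(-1)^n\beta_n(d)\ne0$ whenever $\lambda^d=1$.
\end{proof}

\section{Comparison with previous works}\label{sec:comp}

\subsection{Previous works on sums}
The use of exponential integrals for the holomorphy conjecture is due to Denef
and Veys \cite{DV}, who also noticed the problem at the prime $2$. The
configuration of Lemma~\ref{lem:rupture}(2) and the special role of the curves
$y^2+x^{2j+1}$ were found in \cite[\S6]{AGGL}. There they give a cancellation in
the topological zeta function of $f(x,y)+z^2$. What we add is the condition
\eqref{eq:st}. It records the level $m$ at which a character occurs, and so it can
be iterated. The argument with dense edges is the one used for the monodromy
conjecture in \cite{BMT}.

\subsection{Previous works on quasi-ordinary singularities}
Transversal plane curves are also the main source of eigenvalues in \cite{ACLM}.
For reduced germs, Lemma~\ref{lem:two} is part of the computation of the
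monodromy zeta function by Gonz\'alez P\'erez, McEwan and N\'emethi \cite{GMN}. We
gave a proof in order to allow multiplicities.

\subsection{Previous works on L\^e-Yomdin singularities}
For finite $\Sigma$, Proposition~\ref{prop:mult} is the formula of Gusein-Zade,
Luengo and Melle \cite{GLM}, and our proof follows their method. The divisibility
by $e\cdot o(\zeta^k)$ appears for surfaces in \cite[\S9]{AGGL}. That proof uses
Kashiwara's pencils, which are not needed here. Character sums such as
\eqref{eq:sum} were treated by cohomological methods in \cite{D,RV}.

Theorem~\ref{C}(2) holds because, for $k_0\mid k$, every candidate pole gives an
eigenvalue. For other $k$ this fails. If $\eu(U)=0$, the number
$\exp(2\pi i(n+1)/d)$ need not be an eigenvalue, and one has to show that a
residue vanishes. For $n=2$ and reduced $C$, this is done in \cite{AGGL} through
the classification of rational pencils of plane curves. We have no substitute for
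that classification when $n\ge3$.

\end{document}
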